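\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\bh}{\widehat{b}}
\newcommand{\rh}{\widehat{r}}
\newcommand{\xh}{\widehat{x}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\keff}{\kappa_{\mathrm{eff}}}
\newtheorem{example}[theorem]{Example}

\title{Equivalence and convergence of deflated and augmented Krylov subspace
methods for arbitrary augmentation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equivalence theorem of Gaul, Gutknecht, Liesen and Nabben identifies an
augmented Krylov subspace method with a deflated one. It does not ensure that
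either method converges. With the usual deflated matrices, an unfavorable
augmentation space can cause a breakdown or destroy the rate of convergence,
even for Hermitian $A$.

We strengthen the theorem to an equivalence with guarantees that hold for every
augmentation space. For any nonsingular $A$, one block reflection gives a
deflated matrix whose nonzero singular values lie between the extreme singular
values of $A$, and for which GMRES realizes the augmented minimal residual
method without breakdown. For Hermitian indefinite $A$ we construct a deflated
MINRES method that keeps the nonzero spectrum inside the two intervals
containing the spectrum of $A$. With another choice of its parameters, it
satisfies the condition number bound of deflated CG up to a factor $2$ and an
additive $\sqrt2$. We show that the factor $2$ is optimal and that three
intervals cannot be preserved in this way.
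\end{abstract}

\section{Introduction}

Suppose that a linear algebraic system
\begin{equation}\label{Axb}
  Ax=b
\end{equation}
with a nonsingular matrix $A\in\CC^{N\times N}$ is to be solved by a Krylov
subspace method, and that a subspace $\cU$ of dimension $k$, $0<k<N$, is
available from a coarse grid or an earlier computation. One can add $\cU$ to the
search space ({\it augmentation}), or iterate with a singular matrix $\Ah$ that
annihilates $\cU$ ({\it deflation}). The main theorem of Gaul, Gutknecht, Liesen
and Nabben \cite[Theorem~3.2]{GGLN} says that under a Galerkin condition the two
approaches are equivalent, provided that a $k\times k$ coarse matrix is
nonsingular. It leaves open whether the equivalent methods reach the solution,
and how fast. We first summarize what is known about these questions.

For Hermitian positive definite (Hpd) $A$ the answer is satisfactory. The
deflated CG method of Nicolaides \cite{Nic} and Dost\'al \cite{Dos} is well
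defined for every $\cU$, and the nonzero eigenvalues of $\Ah$ lie between the
extreme eigenvalues of $A$. Kahl and Rittich \cite[Theorem~3.4]{KR} proved a
bound on the effective condition number that can be written as
\begin{equation}\label{KR}
  \keff(\Ah)\le\|A\|\,\|\Pi A^{-1}\Pi\|,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\cU^\perp$.

For general $A$, the projection used by de Sturler \cite{dS} in GCRO admits a
breakdown of GMRES exactly when $\cU\cap(A\cU)^\perp\ne\{0\}$
\cite[Corollary~5.3]{GGLN}. A deflated matrix with $\ker\Ah=\ker\Ah^H$ would
exclude this, but finding one is described as difficult in
\cite[Section~5]{GGLN}. The equivalence theorem was later extended to
Petrov--Galerkin conditions by Gutknecht \cite{Gut}, Gaul \cite{Gaul}, and
Soodhalter, de Sturler and Kilmer \cite{SSK}. Garc\'{\i}a Ramos, Kehl and Nabben
\cite{GKN} and Spillane and Szyld \cite{SS} gave two conditions on the test
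space that prevent a breakdown. A generic test space satisfies them, but they
carry no quantitative information. The explicit convergence bounds in \cite{SS}
assume that $A+A^H$ is positive definite.

For Hermitian indefinite $A$ there are two established approaches. The first is
the RMINRES method of Wang, de Sturler and Paulino \cite{WSP}, together with its
breakdown-free variant in \cite[Section~6.2]{GGLN}. The second, used by Gaul and
Schl\"omer \cite{GS}, applies MINRES with the projection of deflated CG. Gaul
\cite{Gaul} described the spectrum of the resulting matrix through a projection
of $A^{-1}$ and studied nearly invariant $\cU$. The first approach can create
arbitrarily small eigenvalues and the second arbitrarily large ones. We will see
that neither has a linear rate of convergence that is uniform in $\cU$, even if
$\kappa(A)=1$.

Two results on preconditioners are also close to our topic. Gratton, Mercier,
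Tardieu and Vasseur \cite{GMTV} proved eigenvalue interlacing for indefinite
limited memory preconditioners, provided that the given vectors are first
projected onto the positive and negative invariant subspaces of $A$. Balabanov
et al.\ \cite{Bal} built a preconditioner for indefinite and nonsymmetric
matrices from $\cU$ and $A\cU$. Up to constants, it does not decrease the
smallest singular value and reduces the largest one to a projection error.

Our goal is an equivalence theorem that includes termination and spectral bounds
and makes no assumption on $\cU$. After recalling the framework
(Section~\ref{sec:frame}), we prove such a theorem for every nonsingular $A$
(Section~\ref{sec:general}). Its deflated matrix satisfies
$\ker\Ah=\ker\Ah^H$. For Hermitian $A$ we prove more (Section~\ref{sec:herm}):
a test space of shifted harmonic Ritz vectors gives three-term recurrences,
interlacing on both sides of the origin, and an indefinite counterpart of
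\eqref{KR}. To our knowledge, the last two properties have not been established
before for indefinite $A$ and arbitrary $\cU$. Section~\ref{sec:ex} shows that
the established methods lack these guarantees and that ours are essentially
sharp. Exact arithmetic is assumed throughout.

\section{The framework}\label{sec:frame}

We write $\|\cdot\|$ for the Euclidean and spectral norms,
$\|v\|_G^2=v^HGv$ for Hpd $G$, and $r_n=b-Ax_n$. The columns of
$U\in\CC^{N\times k}$ form a basis of $\cU$. The orthogonal projections onto
$\cU^\perp$ and $(A\cU)^\perp$ are denoted by $\Pi$ and $P$, respectively. The
number $\keff(\Ah)$ is the ratio of the largest to the smallest modulus of the
nonzero eigenvalues of $\Ah$.

Given a nonsingular matrix $B$ and a Krylov subspace
$\cV_n=\cK_n(\Ah,\rh_0)$, the {\it explicit} augmentation approach is defined by
\begin{equation}\label{explicit}
  x_n\in x_0+\cV_n+\cU,\qquad r_n\perp B(\cV_n+\cU).
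\end{equation}
The matrix $B^HA$ is Hpd if and only if $B=GA$ with an Hpd matrix $G$. In this
case \eqref{explicit} has exactly one solution, the minimizer of $\|r_n\|_G$.
If $W\in\CC^{N\times k}$ is such that $W^HAU$ is nonsingular, then
\begin{equation}\label{PW}
  P_W:=I-AU(W^HAU)^{-1}W^H
\end{equation}
is the projection onto $(\im W)^\perp$ along $A\cU$, and the correction
\begin{equation}\label{corr}
  x_n=\xh_n+U(W^HAU)^{-1}W^H(b-A\xh_n)
\end{equation}
gives $r_n=P_W(b-A\xh_n)$. The usual choices are $W=U$ and $W=AU$, and
$P_{AU}=P$.

The elimination of $\cU$ from \eqref{explicit} is elementary and needs no
hypothesis on a coarse matrix.

\begin{lemma}\label{lem:elim}
Let $\cT\subseteq\CC^N$ be a subspace and $\xh\in\CC^N$. There is a $u\in\cU$
with $b-A(\xh+u)\perp\cT$ if and only if $b-A\xh\perp\cT\cap(A\cU)^\perp$.
\end{lemma}

\begin{proof}
Both conditions say that $b-A\xh\in\cT^\perp+A\cU$.
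\end{proof}

Let $\cT=B(\cV_n+\cU)$ and $W=BU$. If $W^HAU$ is nonsingular, then
$\cT\cap(A\cU)^\perp=P_W^HB\cV_n$. Hence \eqref{explicit} is equivalent, through
\eqref{corr}, to the {\it implicit} conditions $\xh_n\in x_0+\cV_n$ and
$P_W(b-A\xh_n)\perp B\cV_n$. This is \cite[Theorem~3.2]{GGLN}. The real
difficulty is to choose $\Ah$ and $B$ so that the implicit conditions describe a
standard Krylov subspace method that converges well.

We use the following facts. Let $\Ah\xh=\bh$ be consistent, let
$\rh_n=\bh-\Ah\xh_n$ with $\xh_0=x_0$, and suppose that
$\ker\Ah\cap\im\Ah=\{0\}$. Then GMRES works with the nonsingular restriction of
$\Ah$ to $\im\Ah$. It is therefore well defined and terminates with a solution
after at most $\dim\im\Ah$ steps; see Brown and Walker \cite[Theorem~2.6]{BW}.
Let $\mathbb{P}_n$ be the set of polynomials $p$ of degree at most $n$ with
$p(0)=1$, and let
$\varepsilon_n(\Omega):=\min_{p\in\mathbb{P}_n}\max_{z\in\Omega}|p(z)|$.
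Chebyshev polynomials in $z^2$ give the standard estimate
\cite[Section~3.1]{Gre}
\begin{equation}\label{cheb}
  \varepsilon_n\big([-\beta,-\alpha]\cup[\alpha,\beta]\big)
  \le2\Big(\frac{\beta-\alpha}{\beta+\alpha}\Big)^{\lfloor n/2\rfloor},
  \qquad 0<\alpha\le\beta .
\end{equation}

As in deflated CG, our residual bounds refer to an initial guess with
$r_0\perp\cU$. If $U^HAU$ is nonsingular, \eqref{corr} with $W=U$ produces one.
For Hermitian $A$ and arbitrary $\cU$ we can use the adapted initial guess of
\cite[Theorem~6.2]{GGLN}, which replaces any $x_{-1}$ by
\begin{equation}\label{init}
  x_0=x_{-1}+AU(U^HA^2U)^{-1}U^H(b-Ax_{-1}).
\end{equation}
Then $r_0\perp\cU$ and $x-x_0=P(x-x_{-1})$, so that the error does not grow and
$\|r_0\|\le\|A\|\,\|x-x_{-1}\|$.

\section{An equivalence theorem without breakdowns}\label{sec:general}

The usual deflated matrix $PA$ has kernel $\cU$ and image $(A\cU)^\perp$, and it
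is the relative position of these spaces that causes breakdowns. We will move
the image to $\cU^\perp$ by a unitary map, which does not affect residual norms.

By a singular value decomposition of order $k$ we can choose orthonormal bases
$U$ of $\cU$ and $C$ of $A\cU$ such that
$U^HC=\Gamma=\operatorname{diag}(\gamma_j)$ with $0\le\gamma_j\le1$. Let
\begin{equation}\label{R}
  R:=I-(U+C)(I+\Gamma)^{-1}(U+C)^H .
\end{equation}
This is a block reflector as studied by Schreiber and Parlett \cite{SP}, and it
is closely related to the direct rotation of Davis and Kahan \cite{DK}. Applying
it to a vector takes $O(Nk)$ operations.

\begin{lemma}\label{lem:R}
The matrix $R$ is Hermitian and unitary, and $RP=\Pi R$. The operator
$S:=\Pi R|_{\cU^\perp}$ on $\cU^\perp$ is Hermitian, and its eigenvalues lie in
$\{\gamma_1,\dots,\gamma_k,1\}$.
\end{lemma}

\begin{proof}
Since $(U+C)^H(U+C)=2(I+\Gamma)$, the matrix $(I-R)/2$ is an orthogonal
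projection. Thus $R$ is Hermitian and unitary. From $(U+C)^HC=I+\Gamma$ we get
$RC=-U$, and hence $RPR=\Pi$. Finally, $I-S$ is the restriction of
$\Pi C(I+\Gamma)^{-1}(\Pi C)^H$ to $\cU^\perp$. Because
$(\Pi C)^H\Pi C=I-\Gamma^2$, its nonzero eigenvalues are those of $I-\Gamma$.
\end{proof}

We define
\begin{equation}\label{reflected}
  \Ah:=RPA,\qquad\bh:=RPb,\qquad
  \alpha:=\|\Pi A^{-1}\|^{-1},\qquad\beta:=\|PA\|.
\end{equation}
Clearly $\alpha\ge\|A^{-1}\|^{-1}$ and $\beta\le\|A\|$. Thus
$\beta/\alpha\le\kappa(A)$, and $\beta/\alpha$ cannot increase when $\cU$ is
enlarged. Projection errors of this kind also govern the bounds in \cite{Bal}.

\begin{theorem}\label{thm:general}
Let $A$ be nonsingular and let $\cU$ be any subspace of dimension $k$. With the
definitions \eqref{reflected} the following statements hold.
\begin{enumerate}
\item $\ker\Ah=\ker\Ah^H=\cU$, and the nonzero singular values of $\Ah$ lie in
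$[\alpha,\beta]$.
\item For all $b$ and $x_0$, GMRES applied to $\Ah\xh=\bh$ is well defined and
terminates with a solution after at most $N-k$ steps. Its iterates, corrected by
\eqref{corr} with $W=AU$, are the solutions $x_n$ of \eqref{explicit} with
$B=A$, and $\rh_n=Rr_n$. In particular, the last $x_n$ solves \eqref{Axb}.
\item If $A$ is Hermitian and $r_0\perp\cU$, then
\[
  \|r_n\|\le2\Big(\frac{\beta-\alpha}{\beta+\alpha}\Big)^{\lfloor n/2\rfloor}
  \|r_0\|.
\]
\item If $A+A^H$ is positive definite and $r_0\perp\cU$, then
$\|r_n\|\le(1-\nu_1\nu_2)^{n/2}\|r_0\|$, where
\[
  \nu_1:=\min_{z\perp A\cU,\ \|z\|=1}\re z^HAz,\qquad
  \nu_2:=\min_{y\perp\cU,\ \|y\|=1}\re y^HA^{-1}y .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. From $\Ah=RPA=\Pi RA$ we see that $\ker\Ah=\cU$ and $\im\Ah=\cU^\perp$. Hence
$\ker\Ah^H=\cU$, and $\Ah$ is the orthogonal direct sum of zero and the
nonsingular operator $M:=\Ah|_{\cU^\perp}$. We have $\|M\|=\beta$. For
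$y\in\cU^\perp$, the identity $\Ah\Pi=\Ah$ gives
$\Ah\Pi A^{-1}Ry=\Pi R^2y=y$. Thus
\begin{equation}\label{Minv}
  M^{-1}=\Pi A^{-1}R|_{\cU^\perp},\qquad\|M^{-1}\|\le1/\alpha .
\end{equation}

2. Termination follows from statement~1 and Section~\ref{sec:frame}. For every
$\xh$,
\[
  \min_{u\in\cU}\|b-A(\xh+u)\|=\|P(b-A\xh)\|=\|\bh-\Ah\xh\|,
\]
and the minimum is attained by the correction \eqref{corr} with $W=AU$.
Minimizing over $\xh\in x_0+\cV_n$ gives \eqref{explicit} on the left and GMRES
on the right. Moreover, $\rh_n=RP(b-A\xh_n)=Rr_n$.

3. For $y\in\cU^\perp$ we have
\begin{equation}\label{MS}
  MSy=\Ah\Pi Ry=\Ah Ry=\Pi RARy .
\end{equation}
If $A$ is Hermitian, then so is $MS$, that is, $MS=SM^H$. Therefore $\im S$ is
invariant under $M$. By Lemma~\ref{lem:R}, $S$ is positive definite on $\im S$,
and on this space we can define
\[
  H:=S^{-1/2}MS^{1/2}=S^{-1/2}(MS)S^{-1/2}.
\]
The operator $H$ is Hermitian. Its eigenvalues are eigenvalues of $M$, so their
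moduli lie in $[\alpha,\beta]$. Since $r_0\perp\cU$, we have
$\rh_0=\Pi Rr_0=Sr_0$, and hence $p(M)\rh_0=S^{1/2}p(H)S^{1/2}r_0$ for every
polynomial $p$. With $\|S\|\le1$ and statement~2 we obtain
\begin{equation}\label{viaH}
  \|r_n\|\le\min_{p\in\mathbb{P}_n}\|p(H)v_0\|,\qquad
  v_0:=S^{1/2}r_0,\qquad\|v_0\|\le\|r_0\|.
\end{equation}
Now \eqref{cheb} gives the assertion.

4. Here $U^HAU$ is nonsingular, and so are $\Gamma$ and $S$. Thus $H$ is defined
on all of $\cU^\perp$, and \eqref{viaH} holds again. For $y\in\cU^\perp$,
\eqref{Minv} gives $M^{-1}Sy=\Pi A^{-1}Py=\Pi A^{-1}y$. Let $v\in\cU^\perp$ and
$y=S^{-1/2}v$. Then $\|y\|\ge\|v\|$ and $Ry\perp A\cU$, so that by \eqref{MS}
\[
  \re v^HHv=\re\,(Ry)^HA(Ry)\ge\nu_1\|v\|^2,\qquad
  \re v^HH^{-1}v=\re y^HA^{-1}y\ge\nu_2\|v\|^2 .
\]
Applying the second inequality to $Hv$ gives $\re v^HHv\ge\nu_2\|Hv\|^2$. For
$v\ne0$ it follows that
\[
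  \min_{\omega\in\CC}\|v-\omega Hv\|^2
  =\|v\|^2-\frac{|v^HHv|^2}{\|Hv\|^2}\le(1-\nu_1\nu_2)\|v\|^2 .
\]
We use this $n$ times in \eqref{viaH}.
\end{proof}

The last step is the argument behind the field-of-values bound of Starke
\cite{Sta}. Statement~4 shows that no choice of $\cU$ makes that bound worse;
compare \cite{SS} for related estimates with the usual projections.

Statements 1 and 2 carry over to every $B$ for which $B^HA$ is Hpd. One writes
$B=GA$ and applies them to $G^{1/2}AG^{-1/2}$, $G^{1/2}b$ and $G^{1/2}\cU$. Thus
every Galerkin condition in \cite{GGLN} that expresses a minimization can be
realized without breakdown for every $\cU$.

\section{Hermitian matrices and MINRES}\label{sec:herm}

Now let $A$ be Hermitian and nonsingular. Theorem~\ref{thm:general} needs no
parameters, but its bound does not distinguish between the positive and the
negative eigenvalues. It also involves $\|\Pi A^{-1}\|$, which can be much
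larger than the quantity $\|\Pi A^{-1}\Pi\|$ in \eqref{KR}. We address both
points by a different choice of $B$ and $\Ah$.

\subsection{A shifted test space}

In this section we choose the basis $U=[u_1,\dots,u_k]$ so that
\[
  C=[c_1,\dots,c_k]:=AU\quad\mbox{satisfies}\quad C^HC=I,\qquad
  U^HC=\Theta=\operatorname{diag}(\theta_j).
\]
This is possible because $U^HA^2U$ is Hpd and $U^HAU$ is Hermitian. The $u_j$
are the harmonic Ritz vectors of $A$ in $\cU$ \cite{PPV}. The numbers $\theta_j$
are real, and some may be zero. We fix two parameters $\tau_-,\tau_+>0$ and set
\[
  \Delta:=\operatorname{diag}(d_j),\qquad
  d_j:=\begin{cases}\phantom{-}1/\tau_-&\mbox{if }\theta_j\ge0,\\
                    -1/\tau_+&\mbox{if }\theta_j<0.\end{cases}
\]
With ${}^\dagger$ denoting the pseudoinverse, we define
\begin{equation}\label{shifted}
  W:=U+C\Delta,\quad G:=I+U(\Delta\Theta)^\dagger U^H,\quad
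  \Ah:=P_WA,\quad\bh:=P_Wb .
\end{equation}
The column $w_j$ of $W$ is a multiple of $(A+\tau_-I)u_j$ if $\theta_j\ge0$, and
of $(A-\tau_+I)u_j$ otherwise. So each vector is shifted by a point on the
{\it opposite} side of the origin. Since $\Delta\Theta$ is positive
semidefinite, so is $G-I$. The matrix $G$ is an additive coarse correction built
from the numbers $|\theta_j|$. The idea of taking absolute values on the coarse
level appears in the work of Vecharynski and Knyazev \cite{VK}.

Let $\cW:=\im W$, let $\cU_0$ be the span of the $u_j$ with $\theta_j=0$, and
let $\cY:=(\cW+\cU_0)^\perp$.

\begin{lemma}\label{lem:W}
With these definitions the following statements hold.
\begin{enumerate}
\item $P_W$ is well defined, $\ker\Ah=\cU$, $\im\Ah=\cW^\perp$, and
$\cU\cap\cW^\perp=\{0\}$.
\item $G\cY\perp A\cU$, $P_W\cU_0^\perp\subseteq\cY$, and $\Ah\cY\subseteq\cY$.
\item $\Ah v-AGv\in A\cU$ for all $v$, and $y^HG\Ah v=y^HGAGv$ for all
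$v,y\in\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The diagonal matrix $W^HAU=\Theta+\Delta$ is nonsingular because $d_j\ne0$
and $d_j\theta_j\ge0$. This gives $P_W$ and the kernel and image of $\Ah$. The
matrix $W^HU=U^HU+\Delta\Theta$ is Hpd, so $\cU\cap\cW^\perp=\{0\}$.

2. If $\theta_j\ne0$, then $Gc_j=c_j+u_j/d_j=w_j/d_j$. If $\theta_j=0$, then
$Gc_j=c_j=(w_j-u_j)/d_j$. In both cases $Gc_j\perp\cY$, which is the first
claim. Let $\theta_j=0$. Then $u_j^HC=0$ and hence $u_j^HP_W=u_j^H$, which gives
the second claim. For $v\in\cY$ we also have $u_j^HAv=c_j^Hv=0$. Thus
$Av\in\cU_0^\perp$ and $\Ah v\in\cY$.

3. Both $\Ah v-Av$ and $AGv-Av$ lie in $A\cU$. The identity now follows from
$Gy\perp A\cU$.
\end{proof}

\subsection{Equivalence, interlacing and convergence}

By Lemma~\ref{lem:W}, $\Ah$ has exactly $N-k$ nonzero eigenvalues, counted with
algebraic multiplicity. We denote their set by $\Lambda_*(\Ah)$. For an interval
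$J$, let $m(X,J)$ be the number of eigenvalues of a matrix $X$ in $J$, again
counted with multiplicity.

\begin{theorem}\label{thm:herm}
Let $A$ be Hermitian and nonsingular, let $\cU$ be any subspace of dimension
$k$, and let $\tau_-,\tau_+>0$. With the definitions \eqref{shifted} the
following statements hold.
\begin{enumerate}
\item If $r_0\perp\cU$, then MINRES in the $G$-inner product applied to
$\Ah\xh=\bh$ is well defined until it terminates with a solution. Its iterates,
corrected by \eqref{corr}, are the solutions $x_n$ of \eqref{explicit} with
$B=GA$. Moreover, $r_n=\rh_n$ and
\begin{equation}\label{resbound}
  \|r_n\|\le\varepsilon_n\big(\Lambda_*(\Ah)\big)\,\|r_0\| .
\end{equation}
\item The eigenvalues of $\Ah$ are real, and $m(\Ah,J)\le m(A,J)$ for each of
the intervals
\[
  \begin{array}{ll}
  J=(0,s),\quad 0<s\le\tau_+,\qquad&J=(s,\infty),\quad s\ge\tau_+,\\[2pt]
  J=(-s,0),\quad 0<s\le\tau_-,\qquad&J=(-\infty,-s),\quad s\ge\tau_-.
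  \end{array}
\]
\item Let $\tau:=\min\{\tau_-,\tau_+\}$ and $\rho:=\max\{1,\|A\|/\tau\}$. Every
$\mu\in\Lambda_*(\Ah)$ satisfies
\[
  \frac1{|\mu|}\le(1+\rho^2)\,\|\Pi A^{-1}\Pi\|+\frac{\sqrt{1+\rho^2}}{\tau}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma~\ref{lem:W}, $\rh_0=P_Wr_0$ lies in the invariant subspace $\cY$, on
which $\Ah$ is nonsingular and self-adjoint in the $G$-inner product. Hence
MINRES is well defined, terminates with a solution, and satisfies
$\|\rh_n\|_G\le\varepsilon_n(\Lambda_*(\Ah))\|\rh_0\|_G$.

Let $\xh\in x_0+\cV_n$ and $u\in\cU$. Then
$\rh:=P_W(b-A\xh)=\rh_0-\Ah(\xh-x_0)$ lies in $\cY$, and $b-A(\xh+u)=\rh+c$ with
$c\in A\cU$. Since $G\cY\perp A\cU$,
\begin{equation}\label{pyth}
  \|b-A(\xh+u)\|_G^2=\|\rh\|_G^2+\|c\|_G^2 .
\end{equation}
The correction \eqref{corr} is the choice of $u$ for which $c=0$. So the
corrected MINRES iterate minimizes the left-hand side of \eqref{pyth}. This
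proves the equivalence and $r_n=\rh_n$. With $\xh=x_0$ and $u=0$, \eqref{pyth}
gives $\|\rh_0\|_G\le\|r_0\|_G=\|r_0\|$, where we used $U^Hr_0=0$. Together with
$\|r_n\|\le\|r_n\|_G$ this proves \eqref{resbound}.

2. Assume first that $\Theta$ is nonsingular, so that $\cY=\cW^\perp$. Complete
$C$ to a unitary matrix $[C,Z]$. Since $A^{-1}C=U$,
\[
  [C,Z]^HA^{-1}[C,Z]=\begin{bmatrix}\Theta&F^H\\F&D\end{bmatrix},\qquad
  F=[f_1,\dots,f_k]:=Z^HU,\quad D:=Z^HA^{-1}Z .
\]
For real $t\notin\{\theta_1,\dots,\theta_k\}$ consider the Schur complement
\[
  \Sigma(t):=D-tI-F(\Theta-tI)^{-1}F^H .
\]
Block inversion gives $Z^HAZ=\Sigma(0)^{-1}$. Let $i_+$ and $i_-$ count the
positive and the negative eigenvalues of a Hermitian matrix. Haynsworth's
inertia formula \cite{Hay} reads
\begin{equation}\label{hay}
  i_\pm(A^{-1}-tI)=i_\pm(\Theta-tI)+i_\pm(\Sigma(t)).
\end{equation}

We next represent $\Ah$ on $\cW^\perp$. Since $W=C(\Theta+\Delta)+ZF$, the map
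$v\mapsto z:=Z^Hv$ is a bijection from $\cW^\perp$ onto $\CC^{N-k}$, and for
$v\in\cW^\perp$
\[
  C^Hv=-(\Theta+\Delta)^{-1}F^Hz,\qquad
  U^Hv=-\Delta C^Hv=\Delta(\Theta+\Delta)^{-1}F^Hz .
\]
As $Gv\perp A\cU$, it follows that $Gv=ZZ^HGv=ZKz$ with the Hpd matrix
\[
  K:=I+F\,\Theta^{-1}(\Theta+\Delta)^{-1}F^H .
\]
Statement~3 of Lemma~\ref{lem:W} gives $Z^H\Ah v=Z^HAGv=\Sigma(0)^{-1}Kz$. The
reciprocals of the nonzero eigenvalues of $\Ah$ are therefore the eigenvalues of
the definite pencil
\[
  L(t):=\Sigma(0)-tK .
\]
In particular they are real, $i_-(L(t))$ of them are smaller than $t$, and
$i_+(L(t))$ of them are larger than $t$.

The pencil and the Schur complement are related by
$L(t)=\Sigma(t)+\sum_{j}g_j(t)f_jf_j^H$, where
\[
  g_j(t)=\frac1{\theta_j-t}-\frac1{\theta_j}-\frac{t}{\theta_j(\theta_j+d_j)}
  =\frac{t\,(t+d_j)}{\theta_j(\theta_j+d_j)(\theta_j-t)} .
\]
Let $t>0$ and note that $\theta_j(\theta_j+d_j)>0$. If $\theta_j>0$, then
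$g_j(t)$ has the sign of $\theta_j-t$. If $\theta_j<0$, then $g_j(t)$ has the
sign of $1/\tau_+-t$.

For $t>1/\tau_+$, we thus have $g_j(t)>0$ only if $\theta_j>t$. Each such term
raises $i_+$ by at most one, and the other terms do not raise it. By
\eqref{hay},
\[
  i_+(L(t))\le i_+(\Sigma(t))+i_+(\Theta-tI)=i_+(A^{-1}-tI),
\]
which is the assertion for $J=(0,1/t)$.

For $0<t<1/\tau_+$, we have $g_j(t)<0$ only if $0<\theta_j<t$. There are
$i_-(\Theta-tI)-i_-(\Theta)$ such indices, so \eqref{hay} yields
\[
  i_-(L(t))\le i_-(A^{-1}-tI)-i_-(\Theta),\qquad
  i_-(L(0))=i_-(A^{-1})-i_-(\Theta).
\]
Subtracting gives the assertion for $J=(1/t,\infty)$.

We have excluded the finitely many values $s=\tau_+$ and $s=1/\theta_j$. For
these, move the endpoint $s$ slightly into $J$. This gives an admissible
interval $J'\subset J$ with $m(\Ah,J)=m(\Ah,J')\le m(A,J')\le m(A,J)$. The
negative intervals are covered by replacing $(A,U,\tau_-,\tau_+)$ with
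$(-A,-U,\tau_+,\tau_-)$, which turns $W$ into $-W$ and $\Ah$ into $-\Ah$.

Finally, let $\Theta$ be singular. For small $\eta>0$ put
$A_\eta:=(A^{-1}+\eta CC^H)^{-1}$ and $U_\eta:=U+\eta C$. Then
$A_\eta U_\eta=C$, the matrix $U_\eta^HC=\Theta+\eta I$ is nonsingular, and
$\Delta$ is unchanged. The corresponding deflated matrices $\Ah_\eta$ tend to
$\Ah$ as $\eta\to0$, so the eigenvalues of $\Ah$ are real. Choose $J'\subset J$
as before. Since eigenvalues are continuous and $A$ is nonsingular, for small
$\eta$
\[
  m(\Ah,J)=m(\Ah,J')\le m(\Ah_\eta,J')\le m(A_\eta,J')\le m(A,J).
\]

3. Let $\Ah v=\mu v$ with $v\ne0$ and $\mu\ne0$, so that $W^Hv=0$. Write $v=y+u$
with $y=\Pi v$ and $u=Ua$. Then $\|a\|=\|Au\|\le\|A\|\,\|u\|$, and
\[
  \|u\|^2\le a^H(U^HU+\Delta\Theta)a=a^HW^Hu=-a^HW^Hy
  =-a^H\Delta C^Hy\le\rho\,\|u\|\,\|y\| .
\]
Hence $\|u\|\le\rho\|y\|$ and $\|v\|\le\sqrt{1+\rho^2}\,\|y\|$. In particular,
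$y\ne0$.

Set $h:=C\Delta C^Hv$ and $q:=v+Ah$. Then $\|h\|\le\|v\|/\tau$ and
$\|Ah\|\le\rho\|v\|$. Since $U^HAC=I$, we have
$U^Hq=U^Hv+\Delta C^Hv=W^Hv=0$. Therefore $(I-\Pi)Ah=-u$ and $q=y+\Pi Ah$, where
\[
  \|\Pi Ah\|^2=\|Ah\|^2-\|u\|^2\le\rho^2\|y\|^2+(\rho^2-1)\|u\|^2
  \le\rho^4\|y\|^2 .
\]
Thus $\|q\|\le(1+\rho^2)\|y\|$. From $Av-\mu v\in A\cU$ we obtain
$\Pi A^{-1}v=y/\mu$. As $q=\Pi q$, this gives
\[
  y/\mu=\Pi A^{-1}\Pi q-\Pi h .
\]
Taking norms and dividing by $\|y\|$ completes the proof.
\end{proof}

The method uses three-term recurrences, and a step costs one product with $A$
and $O(Nk)$ further operations. Two choices of the parameters are of particular
interest.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:herm} the following statements hold for every
$\cU$.
\begin{enumerate}
\item Let the spectrum of $A$ lie in $\Omega=[-b_-,-a_-]\cup[a_+,b_+]$, and let
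$0<a_\pm\le\tau_\pm\le b_\pm$. Then $\Lambda_*(\Ah)\subseteq\Omega$. If
$r_0\perp\cU$, then $\|r_n\|\le\varepsilon_n(\Omega)\|r_0\|$.
\item If $\tau_-=\tau_+=\tau\ge\|A\|$, then
\begin{equation}\label{keff}
  \keff(\Ah)\le\min\big\{\tau\|A^{-1}\|,\ 2\tau\|\Pi A^{-1}\Pi\|+\sqrt2\,\big\}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply statement~2 of the theorem with $s=a_\pm$ and
$s=b_\pm$, and use \eqref{resbound}. For the second, the choice
$a_\pm=\|A^{-1}\|^{-1}$ and $b_\pm=\tau$ shows that
$\|A^{-1}\|^{-1}\le|\mu|\le\tau$ for all $\mu\in\Lambda_*(\Ah)$. Statement~3 of
the theorem with $\rho=1$ gives the remaining bound.
\end{proof}

The first statement says that no augmentation space can spoil the two-interval
bound of undeflated MINRES. The second measures what a good space gains, and it
yields a rate of convergence through \eqref{resbound} and \eqref{cheb}. For
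instance, order the eigenvalues of $A$ as $|\lambda_1|\le\dots\le|\lambda_N|$,
let the columns of $X$ be orthonormal eigenvectors for
$\lambda_1,\dots,\lambda_\ell$, where $\ell<N$, and let $\delta:=\|\Pi X\|$.
Splitting $A^{-1}$ along $\im X$ and its orthogonal complement gives
$\|\Pi A^{-1}\Pi\|\le\delta^2/|\lambda_1|+1/|\lambda_{\ell+1}|$. With
$\tau=\|A\|$ we obtain
\[
  \keff(\Ah)\le2\,\frac{|\lambda_N|}{|\lambda_{\ell+1}|}
  +2\,\delta^2\kappa(A)+\sqrt2 .
\]
This bound is quadratic in $\delta$ and needs neither a small $\delta$ nor a
spectral gap. Besides approximations to the columns of $X$, the space $\cU$ may
contain arbitrary further directions.

\section{Examples and sharpness}\label{sec:ex}

Our first example shows that the established methods satisfy no bound like those
in Theorems~\ref{thm:general} and~\ref{thm:herm}, even if $U^HAU$ is nonsingular
and $r_0\perp\cU$.

\begin{example}\rm
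Let $k$ be even, and for $j=1,\dots,k$ let $\phi_j=(2j-1)\pi/(2k)$ and
$\xi_j=\cos\phi_j\ne0$. Consider
\[
  A=\bigoplus_{j=1}^k\begin{bmatrix}\cos\phi_j&\sin\phi_j\\
  \sin\phi_j&-\cos\phi_j\end{bmatrix},\qquad
  U=[e_1,e_3,\dots,e_{2k-1}],\qquad r_0=\frac1{\sqrt k}\sum_{j=1}^ke_{2j}.
\]
Then $A^2=I$, $\|r_0\|=1$ and $r_0\perp\cU$. The method of
Theorem~\ref{thm:general}, and that of Theorem~\ref{thm:herm} with $\tau_\pm=1$,
find the solution in at most two steps.

The correction \eqref{init} leaves $x_0$ unchanged. By
\cite[Theorem~6.2]{GGLN}, RMINRES and its breakdown-free variant therefore
coincide here, and both are MINRES applied to $PA\xh=Pb$. The orthonormal
vectors $z_j=-\sin\phi_j\,e_{2j-1}+\xi_je_{2j}$ satisfy $PAz_j=-\xi_jz_j$ and
$Pe_{2j}=\xi_jz_j$. Hence $\|r_n\|^2=k^{-1}\sum_j|q(\xi_j)|^2$, where
$q(t)=t\,p(-t)$ for some $p\in\mathbb{P}_n$. Let $n\le k-2$, and expand
$q=\sum_{i=0}^{n+1}a_iT_i$ in Chebyshev polynomials. Their discrete
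orthogonality at the nodes $\xi_j$ gives $\|r_n\|^2\ge\frac12\sum_i|a_i|^2$.
Since $q'(0)=1$ and $|T_i'(0)|\le i$, the Cauchy--Schwarz inequality gives
$1\le(n+1)^3\sum_i|a_i|^2$. Thus
\[
  \|r_n\|^2\ge\frac1{2(n+1)^3}\qquad\mbox{for all }n\le k-2 .
\]

For the projection with $W=U$, used in \cite{GS}, we have
$P_UAe_{2j}=-\xi_j^{-1}e_{2j}$ and $P_Ur_0=r_0$. So
$\|r_n\|^2=k^{-1}\sum_j|p_k(-1/\xi_j)|^2\le1$ for some $p_k\in\mathbb{P}_n$. We
claim that $\|r_n\|\to1$ for every fixed $n$ as $k\to\infty$. For $0<\eta<1$,
the part of the sum with $|\xi_j|\ge\eta$ converges, as a quadratic form on the
polynomials of degree at most $n$, to the positive definite form
\[
  I_\eta(p)=\frac1\pi\int_{\{\phi\in[0,\pi]:\ |\cos\phi|\ge\eta\}}
  |p(-1/\cos\phi)|^2\,d\phi .
\]
Hence the $p_k$ are bounded. If $p_k\to p$ and $\|r_n\|^2\to\sigma$ along a
subsequence, then $I_\eta(p)\le\sigma\le1$ for all $\eta$. For nonconstant $p$
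we would have $I_\eta(p)\to\infty$ as $\eta\to0$. So $p=1$, and letting
$\eta\to0$ gives $\sigma=1$.
\end{example}

Next we show that the factor $2$ by which \eqref{keff} exceeds \eqref{KR} cannot
be avoided. All deflated matrices considered above have the form $TA$, where
$\ker T=A\cU$ and $T$ is computed from $U$, $AU$ and information on the spectrum
of $A$. The following example applies to every rule of this kind.

\begin{example}\rm
Fix $\gamma>0$ and $0<\eta\le1$. Let $U=[e_1,e_2]\in\CC^{4\times2}$ and
\[
  A=\begin{bmatrix}-\frac{\eta^2}{1+\gamma}I_2&\eta I_2\\
  \eta I_2&D\end{bmatrix},
\]
where $D$ is any Hermitian matrix with the eigenvalues $1$ and $-1$. These
matrices $A$ are unitarily similar to each other and have the same $AU$, so the
rule assigns the same $T$ to all of them. We have $\|A\|\le\tau:=1+\eta$. The
Schur complement $\Sigma=D+(1+\gamma)I_2$ has the eigenvalues $\gamma$ and
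$2+\gamma$, so that $\|\Pi A^{-1}\Pi\|=1/\gamma$.

For $y\in\CC^2$, the vectors
$A\left[\begin{smallmatrix}0\\y\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}0\\\Sigma y\end{smallmatrix}\right]$ differ by an
element of $A\cU=\ker T$. With $T$ partitioned like $A$, this gives
\[
  TA=\begin{bmatrix}0&T_{12}\Sigma\\0&T_{22}\Sigma\end{bmatrix}.
\]
If $T_{22}$ is singular, then the eigenvalue zero of $TA$ is defective, and
GMRES can break down \cite[Theorem~5.1]{GGLN}. Otherwise take a Schur basis of
$T_{22}$, with diagonal entries $0<|t_1|\le|t_2|$, and let
$D=\operatorname{diag}(-1,1)$ in this basis. The nonzero eigenvalues of $TA$ are
then $\gamma t_1$ and $(2+\gamma)t_2$, and hence
\[
  \keff(TA)\ge\frac{2+\gamma}{\gamma}
  =\frac{2}{1+\eta}\,\tau\|\Pi A^{-1}\Pi\|+1 .
\]
Since $\gamma$ and $\eta$ can be arbitrarily small, the factor $2$ in
\eqref{keff} is optimal. With this factor, the constant $\sqrt2$ cannot be
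lowered below $1$.
\end{example}

Finally, the first statement of Corollary~\ref{cor} does not extend to three
intervals for any test space in $\cU+A\cU$.

\begin{example}\rm
Let $A=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)
=\operatorname{diag}(-1,2,3)$, with characteristic polynomial $\chi$, and let
$\cU$ be spanned by $u=[1,1,1]^T$. Let
$w=[\omega_1,\omega_2,\omega_3]^T\in\operatorname{span}\{u,Au\}$ be scaled so
that $w^HAu=1$. The determinant formula for a rank-one update gives
\[
  \det(zI-P_wA)=z\,\chi(z)\sum_{i=1}^3
  \frac{\overline{\omega}_i\lambda_i}{z-\lambda_i}=:z(z-\mu_1)(z-\mu_2).
\]
Thus $(\lambda_i-\mu_1)(\lambda_i-\mu_2)
=\chi'(\lambda_i)\overline{\omega}_i\lambda_i$. Since $\overline{\omega}_i$ is
an affine function of $\lambda_i$, its second divided difference
$\sum_i\overline{\omega}_i/\chi'(\lambda_i)$ vanishes, that is,
\[
  \sum_{i=1}^3\frac{(\lambda_i-\mu_1)(\lambda_i-\mu_2)}
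  {\lambda_i\,\chi'(\lambda_i)^2}=0 .
\]
If $\mu_1$ and $\mu_2$ were distinct eigenvalues of $A$, the sum would have
exactly one nonzero term. If both were the same eigenvalue of $A$, the sum would
be $(\lambda_i^{-1}+\lambda_j^{-1})/(\lambda_i-\lambda_j)^2\ne0$, where
$\lambda_i$ and $\lambda_j$ are the other two. By continuity there is an
$\eta>0$ such that no $w$ places both $\mu_1$ and $\mu_2$ in
$\bigcup_i[\lambda_i-\eta,\lambda_i+\eta]$.
\end{example}

\section{Conclusions}

The equivalence of augmentation and deflation can be combined with guarantees
that do not depend on the quality of the augmentation space. For every
nonsingular matrix, a block reflection removes all breakdowns, retains the
minimal residual property, and does not widen the range of the singular values.
For Hermitian matrices, a shifted test space carries the guarantees of deflated
CG over to the indefinite case. It preserves the two spectral intervals, or,
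with other parameters, it satisfies \eqref{KR} up to an optimal factor $2$ and a
small additive constant.

Our results compare convergence bounds, and they do not imply that deflation
shortens every individual run. For non-Hermitian matrices with an indefinite
Hermitian part we have proved termination and singular value bounds, but no rate
of convergence. We have not analyzed rounding errors, which deserve attention
because $G$ is ill conditioned when some $\theta_j$ is tiny but nonzero.

\end{document}
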